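\documentclass[aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[unicode]{hyperref}

\begin{document}
\title{Exact stability criterion for nonlinear Bloch states in Bose-Einstein condensates with current-dependent interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a necessary and sufficient condition for the linear stability of nonlinear Bloch states in Bose-Einstein condensates with current-density interactions: the whole Bogoliubov spectrum is real if and only if the two sound velocities are real. The result holds throughout the inner half of the Brillouin zone, for any periodic potential and any strength of the chiral coupling, both in a lattice at rest and in a rotating lattice with repulsive effective interaction. In a lattice at rest, the states that flow in one direction are always stable. Those that flow in the other are unstable only within a finite window of couplings, whose end is fixed by the group velocity and the effective mass of the linear band. In the outer half of the zone the same window decides stability in deep lattices, and we prove that it fails to do so in shallow ones.
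\end{abstract}

\maketitle

\section{Introduction}

Gauge potentials set by the local atomic density can now be engineered in ultracold gases \cite{Clark,Frolian}. In one dimension, a nonlocal change of phase turns such a potential into a mean field proportional to the particle current \cite{Aglietti,Edmonds13}, so that the two directions of flow of a Bose-Einstein condensate are no longer equivalent. For a uniform gas, the consequences for stability are known in closed form \cite{Edmonds15,Bhat,Arazo}. Plane waves that move in one direction are always stable, while those that move in the other are unstable unless the coupling is strong enough.

The effect of an optical lattice was examined by Xu, Jia, Qiu, and Mu\~noz Mateo \cite{Xu}, who computed nonlinear Bloch states and their Bogoliubov spectra on a ten-site ring. At the coupling that they studied, states with positive (negative) current behave like those of a condensate with repulsive (attractive) contact interactions. To our knowledge, no general stability result has been published for these states; recent work on lattices concerns a different, discrete model \cite{Meena}. For contact interactions, the stability diagram has been mapped numerically \cite{Wu,Machholm}, in the tight-binding limit \cite{Smerzi}, and at long wavelengths \cite{Machholm}, and stability has been proved for trains of well separated pulses \cite{Bengel}. A long-wavelength analysis normally gives only a necessary condition \cite{Benzoni}. The reason is that a moving condensate has modes of negative energy, which the lattice can couple to modes of positive energy at finite wavelengths.

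Here we prove that, for the chiral condensate in the inner half of the Brillouin zone, the long-wavelength condition is also sufficient. No approximation is made on the shape or depth of the lattice, or on the strength of the interaction. We thus obtain the exact stability diagram in this range, and find that the correspondence with contact interactions breaks down at strong coupling, where the unstable states recover their stability. We then turn to the outer half of the zone, where we establish the criterion for deep lattices and disprove it for shallow ones.

\section{Model}

We take $\hbar$, the atomic mass, and the lattice spacing as units. The wave function obeys
\begin{equation}
i\partial_t\psi=\Big[\tfrac12(-i\partial_x-\Omega R)^2+U+g_c|\psi|^2+\kappa J\Big]\psi ,
\label{eq:gpe}
\end{equation}
where $J={\rm Im}(\psi^*\partial_x\psi)$, $\Omega R$ is the velocity of the lattice, and $U(x)$ is any real, continuous function of period one. The model of Ref.~\cite{Xu} has $g_c=0$ and $U=U_0\sin^2\pi x$. With $\psi=e^{i\Omega Rx}\Psi$, Eq.~(\ref{eq:gpe}) becomes
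\begin{equation}
i\partial_t\Psi=\Big[-\tfrac12\partial_x^2+U+g|\Psi|^2+\kappa j\Big]\Psi ,
\label{eq:frame}
\end{equation}
where $j={\rm Im}(\Psi^*\partial_x\Psi)$ is the current in the lattice frame and $g=g_c+\kappa\Omega R$.

We consider Bloch states $\Psi=\sqrt{\rho(x)}\,e^{i\theta(x)-i\mu t}$ with periodic density $\rho>0$. Their current $j=\rho\theta'$ is constant, and every Bloch state with $j\neq0$ is of this nodeless type. The density solves
\begin{equation}
-\frac{(\sqrt\rho)''}{2\sqrt\rho}+U+g\rho+\frac{j^2}{2\rho^2}=\mu-\kappa j .
\label{eq:stat}
\end{equation}
Integrals without limits run over one lattice cell. We define
\begin{equation}
n=\int\!\rho\,dx,\qquad \ell=\int\!\frac{dx}{\rho},\qquad k=j\ell .
\end{equation}
Thus $n$ is the number of atoms per site, and the phase advance per cell $k$ is the quasimomentum in the lattice frame, in the extended-zone scheme.

Perturbations $\rho\to\rho(1+fe^{-i\omega t})$ and $\theta\to\theta+\phi\,e^{-i\omega t}$ change the current by $\delta j=jf+\rho\phi'$. To first order,
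\begin{align}
i\omega\rho f&=\delta j',\label{eq:lin1}\\
i\omega\phi&=\frac{j}{\rho}\phi'+g\rho f+\kappa\,\delta j-\frac{(\rho f')'}{4\rho}.\label{eq:lin2}
\end{align}
These are the Bogoliubov equations for the amplitudes $\Psi(f/2+i\phi)$ and $\Psi^*(f/2-i\phi)$. The modes have a wavenumber $q\in(-\pi,\pi]$, meaning that $f$ and $\phi$ are multiplied by $e^{iq}$ under $x\to x+1$. We call a state \emph{stable} if all the frequencies $\omega$ are real for all $q$. A ring of $M$ sites retains only the multiples of $2\pi/M$, so a stable state is stable on every ring on which it fits.

\section{Extended eigenstates and their stability}

\subsection{Nonlinear Bloch waves}

Equation~(\ref{eq:stat}) states that $\rho$ is a critical point, at fixed $n$ and $k$, of the energy per cell
\begin{equation}
E[\rho,k]=\int\!\Big[\frac{\rho'^2}{8\rho}+U\rho+\frac g2\rho^2\Big]dx+\frac{k^2}{2\ell}.
\end{equation}
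For periodic $h$, let $N[h]=\int\rho h\,dx$ and $I[h]=\int h\,dx/\rho$. The second derivative of $E$ in the real direction $(\delta\rho,\delta k)=(\rho h,\delta k)$ is
\begin{equation}
\mathcal H[h,\delta k]=K[h]+\frac{(\delta k+jI[h])^2}{\ell},
\label{eq:hess}
\end{equation}
where
\begin{equation}
K[f]=\int\!\Big[\frac\rho4|f'|^2+\Big(g\rho^2-\frac{j^2}{\rho}\Big)|f|^2\Big]dx .
\label{eq:K}
\end{equation}
The form $K$ is defined on locally $H^1$ functions of any wavenumber, and $K(f,f_1)$ denotes its polarization.

Let $\lambda_1\le\lambda_2$ be the two lowest eigenvalues of $K$ on antiperiodic functions ($q=\pi$). In the coordinate $s=\int_0^x dx/\rho$,
\begin{equation}
K[f]=\int_0^\ell\Big[\tfrac14|\partial_sf|^2+(g\rho^3-j^2)|f|^2\Big]ds .
\end{equation}
Antiperiodic functions obey $\int|\partial_sf|^2ds\ge(\pi/\ell)^2\int|f|^2ds$. Therefore
\begin{equation}
\lambda_1\ge0\quad\text{whenever}\quad g\ge0\ \text{ and }\ |k|\le\pi/2 .
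\label{eq:inner}
\end{equation}
For $g<0$ it suffices that $k^2+|g|\ell^2\max\rho^3\le\pi^2/4$.

The condition $\lambda_1\ge0$ has three consequences.

(a) \emph{If $f$ has a zero, then $K[f]\ge0$, whatever its wavenumber.} Indeed, if $f(y)=0$, the restriction of $f$ to $[y,y+1]$ extends to an antiperiodic function.

(b) \emph{$K$ is coercive on the periodic functions with $N[h]=0$.} It is enough to consider real $h\neq0$. Such a function changes sign, and $K[h]=K[h_+]+K[h_-]$ in terms of its positive and negative parts. Both terms are non-negative by (a). If $K[h_+]$ vanished, the antiperiodic extension of $h_+$ would minimize $K$ and would solve a linear second-order equation. This is impossible for a nonzero function that vanishes on an interval. Hence $K[h]>0$, and coercivity follows because $K$ differs from a squared $H^1$ norm by a compact form.

(c) \emph{If $h_1$ and $h_2$ are positive periodic functions with $K[h_1],K[h_2]<0$, then}
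\begin{equation}
K(h_1,h_2)\le-\sqrt{K[h_1]K[h_2]} .
\label{eq:rcs}
\end{equation}
To see this, apply (a) to $h_2(0)h_1-h_1(0)h_2$, expand, and use the inequality between arithmetic and geometric means. This is the reversed Cauchy-Schwarz inequality of Lorentzian geometry \cite{Aczel}.

By (b) and the implicit function theorem, the state belongs to a smooth local family labeled by $(n,k)$ at fixed $g$. Its energy $\mathcal E(n,k)$ has the second derivatives
\begin{multline}
\mathcal E_{nn}\delta n^2+2\mathcal E_{nk}\,\delta n\,\delta k+\mathcal E_{kk}\,\delta k^2\\
=\min_{N[h]=\delta n}\mathcal H[h,\delta k].
\label{eq:min}
\end{multline}
In particular, $\mathcal E_{kk}>0$. The quantity that controls stability is
\begin{equation}
S=\mathcal E_{nn}+\kappa\,\mathcal E_{nk}+\frac{\kappa^2}{4}\mathcal E_{kk}.
\label{eq:S}
\end{equation}
It is the curvature of the energy with respect to $n$ at fixed $k-\kappa n/2$, which is the canonical quasimomentum in the formulation with a density-dependent gauge field.

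\subsection{Linear stability analysis}

Our main result is the following.

\medskip
\noindent\textbf{Stability criterion.} \emph{Let $U$ and $\kappa$ be arbitrary.}

(i) \emph{If $\lambda_1\ge0$, and in particular if $g\ge0$ and $|k|\le\pi/2$, the Bloch state is stable if and only if $S\ge0$. For $S<0$, it is unstable at all sufficiently small $q\ne0$.}

(ii) \emph{If $\lambda_1<0<\lambda_2$, it is unstable at $q=\pi$.}
\medskip

We first eliminate the phase. For $q\neq0$, the equation $-iw'=\rho f$ has a unique solution with wavenumber $q$,
\begin{equation}
w(x)=\frac{e^{iq/2}}{2\sin(q/2)}\int_{x-1}^{x}\rho(y)f(y)\,dy .
\label{eq:w}
\end{equation}
Equation~(\ref{eq:lin1}) gives $\delta j=\omega w$, so that $\phi'=(\omega w-jf)/\rho$. Let $f_1,w_1$ be any other such pair. Multiplying Eq.~(\ref{eq:lin2}) by $\rho f_1^*=iw_1'^*$ and integrating by parts, we get $Q_\omega(f,f_1)=0$, where
\begin{multline}
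Q_\omega(f,f_1)=\int\Big[\frac\rho4f'f_1'^*+g\rho^2ff_1^*+\kappa\omega\rho\,wf_1^*\\
-\frac1\rho(\omega w-jf)(\omega w_1^*-jf_1^*)\Big]dx .
\label{eq:Q}
\end{multline}
The steps can be reversed, since $\phi'$ determines $\phi$ for $q\neq0$. Hence the Bogoliubov frequencies are the values of $\omega$ at which $Q_\omega$ has a null vector.

Now take $f_1=f$, and introduce the real periodic function
\begin{equation}
h_f={\rm Re}(f^*w).
\end{equation}
The integral $\int\rho f^*w\,dx=i\int w'^*w\,dx$ is real, so every mode satisfies
\begin{equation}
K[f]+\omega\,G[h_f]-\omega^2\,T[f]=0,
\label{eq:quad}
\end{equation}
with $G[h]=2jI[h]+\kappa N[h]$ and $T[f]=\int|w|^2dx/\rho>0$.

The same relation holds for $q=0$ and $\omega\ne0$ if we define $w=\delta j/\omega$. In that case Eq.~(\ref{eq:lin1}) imposes $N[f]=0$. Moreover $f\neq0$, because $f=0$ would make $\rho\phi'$ constant, hence zero by periodicity, and then $\phi=0$ by Eq.~(\ref{eq:lin2}).

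The coefficients of Eq.~(\ref{eq:quad}) are real. As in Duffin's theory of overdamped systems \cite{Duffin}, a complex frequency therefore requires
\begin{equation}
G[h_f]^2+4K[f]\,T[f]<0 .
\label{eq:disc}
\end{equation}

\subsection{Modes of arbitrary wavelength}
\label{sec:suff}

Let $\lambda_1\ge0$ and $S\ge0$. We show that Eq.~(\ref{eq:disc}) cannot hold. This is clear if $K[f]\ge0$, which covers $q=\pi$ and, by (b), the modes with $q=0$. Assume then that $0<|q|<\pi$ and $K[f]<0$. The key step is the inequality
\begin{equation}
K[h_f]\le K[f]\,\max_x|w(x)|^2 ,
\label{eq:key}
\end{equation}
which compares a perturbation of any wavelength with a periodic one.

To prove it, note that $f$ has no zeros, by (a). For each $y$, define on $y\le x\le y+1$
\begin{equation}
z_y(x)=e^{iq/2}f^*(x)f(y).
\label{eq:z}
\end{equation}
Its values at the two ends are $e^{\pm iq/2}|f(y)|^2$. Hence ${\rm Re}\,z_y$ extends to a periodic function $h_y$, and ${\rm Im}\,z_y$ extends to an antiperiodic function, on which $K$ is non-negative. Since $K[h_y]+K[{\rm Im}\,z_y]=|f(y)|^2K[f]$, we find
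\begin{equation}
K[h_y]\le|f(y)|^2K[f]<0 .
\end{equation}
By (a), $h_y$ has no zeros, and it is positive because $h_y(y)=\cos(q/2)|f(y)|^2>0$. Property (c) then yields
\begin{equation}
K(h_y,h_{y'})\le|f(y)|\,|f(y')|\,K[f]
\label{eq:pair}
\end{equation}
for all $y$ and $y'$. On the other hand, $h_{y+1}=h_y$, and Eq.~(\ref{eq:w}) gives
\begin{equation}
h_f=\frac{1}{2\sin(q/2)}\int\rho(y)\,h_y\,dy .
\label{eq:hf}
\end{equation}
Integrating Eq.~(\ref{eq:pair}) with the weight $\rho(y)\rho(y')$, we obtain
\begin{equation}
K[h_f]\le K[f]\left(\frac{\int\rho|f|\,dx}{2\sin(q/2)}\right)^{2}.
\end{equation}
The squared factor is at least $\max|w|^2$ by Eq.~(\ref{eq:w}), and $K[f]<0$. This proves Eq.~(\ref{eq:key}).

Since $T[f]\le\ell\max|w|^2$, Eq.~(\ref{eq:key}) implies $K[f]T[f]\ge\ell K[h_f]$. Using Eqs.~(\ref{eq:hess}) and (\ref{eq:min}),
\begin{align}
G[h_f]^2+4K[f]T[f]&\ge G[h_f]^2+4\ell K[h_f]\nonumber\\
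&=4\ell\,\mathcal H\big[h_f,\tfrac{\kappa}{2}N[h_f]\big]\nonumber\\
&\ge4\ell\,S\,N[h_f]^2\ \ge0 .
\end{align}
Therefore all the frequencies are real.

\subsection{Long-wavelength modes}
\label{sec:long}

We now show that $S\ge0$ is necessary. Introduce the mass coordinate $\sigma(x)=n^{-1}\int_0^x\rho\,dx$, and write $\omega=cq$ and $f=e^{iq\sigma}h$, with $h=\sum_r\hat h_re^{2\pi ir\sigma}$. Then $n\hat h_0=N[h]$, and
\begin{equation}
\omega w=c\,e^{iq\sigma}\Big(N[h]+nq\sum_{r\ne0}\frac{\hat h_re^{2\pi ir\sigma}}{q+2\pi r}\Big).
\end{equation}
Thus $Q_{cq}$ is a bounded form on periodic $H^1$ functions that is polynomial in $c$ and smooth in $q$ through $q=0$. At $q=0$ it equals
\begin{equation}
K[h]+2jc\,{\rm Re}\big(N[h]^*I[h]\big)+(\kappa c-\ell c^2)\,|N[h]|^2 .
\label{eq:Q0}
\end{equation}

On the subspace $N[h]=0$ this is just $K$, which is invertible by (b). For bounded $c$ and small $q$ we can eliminate that subspace. What remains is a scalar Schur complement $\Delta(c,q)$, analytic in $c$ and jointly continuous, whose zeros give Bogoliubov frequencies. For real $c$, $\Delta(c,0)$ is the minimum of (\ref{eq:Q0}) with $N[h]=1$. For real $h$,
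\begin{equation}
K[h]+2jcI[h]-\ell c^2=\min_{\delta k}\big\{\mathcal H[h,\delta k]-2c\,\delta k\big\},
\end{equation}
and so Eq.~(\ref{eq:min}) gives
\begin{equation}
\Delta(c,0)=\kappa c+\mathcal E_{nn}-\frac{(c-\mathcal E_{nk})^2}{\mathcal E_{kk}} .
\label{eq:Delta}
\end{equation}
The zeros are the two sound velocities
\begin{equation}
c_\pm=\mathcal E_{nk}+\frac\kappa2\mathcal E_{kk}\pm\sqrt{\mathcal E_{kk}\,S}\,.
\label{eq:sound}
\end{equation}
For $\kappa=0$ they reduce to the hydrodynamic result of Ref.~\cite{Machholm}. If $S<0$, they are simple and not real. By Rouch\'e's theorem there are then complex frequencies $\omega=c_\pm q+o(q)$ for all small $q\neq0$, and hence on every sufficiently long ring. This completes the proof of (i).

\subsection{Period doubling}

Part (ii) follows from the parity argument of Thomson and Tait \cite{Thomson}. For $q=\pi$ and real $f$, the function $w$ is imaginary. Setting $\omega=i\nu$ turns Eq.~(\ref{eq:Q}) into a real bilinear form $K+\nu A+\nu^2T$, with $A$ antisymmetric. In the scalar product $\int\rho f'f_1'\,dx/4$, it is the identity plus a compact operator.

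If this operator were invertible for all $\nu\ge0$, its Leray-Schauder degree \cite{Deimling} would not depend on $\nu$. At $\nu=0$ the degree is $-1$, because $K$ is invertible and has one negative direction. For large $\nu$ the symmetric part $K+\nu^2T$ is positive. (Otherwise there would be normalized functions with $T\to0$; they would tend weakly to zero, and $K$ would tend to one.) The operator can then be joined linearly to the identity through invertible operators, and its degree is $+1$. This contradiction shows that there is a mode with $\omega=i\nu$ and $\nu>0$, whatever the value of $\kappa$.

\section{Stability diagram}

\subsection{Lattice at rest}

For $\Omega=g_c=0$, Eq.~(\ref{eq:stat}) is that of a linear Bloch wave \cite{Xu}. Let $\epsilon(k)$ be the linear dispersion, $v_g=d\epsilon/dk$ the group velocity, and $1/m_*=d^2\epsilon/dk^2$ the inverse effective mass. The lowest band corresponds to $|k|\le\pi$ \cite{Eastham}. We have $\mathcal E=n\epsilon$, $j=nv_g$, $\mu=\epsilon+\kappa nv_g$, and
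\begin{equation}
S=\kappa v_g+\frac{\kappa^2n}{4m_*}.
\end{equation}
For $|k|\le\pi/2$, $m_*=n/\mathcal E_{kk}$ is positive, and $v_g$ has the sign of $k$. The criterion thus takes an explicit form.

\medskip
\noindent\textbf{Instability window.} \emph{In any lattice at rest with $g=0$, a Bloch state with $|k|\le\pi/2$ is unstable if and only if}
\begin{equation}
\kappa k<0\quad\text{\emph{and}}\quad|\kappa|\,n<\Gamma(k)\equiv4m_*|v_g| .
\label{eq:window}
\end{equation}
\emph{For $|k|<\pi/2$, the end of the window obeys}
\begin{equation}
4|k|\le\Gamma(k)\le4\tan|k| .
\label{eq:bounds}
\end{equation}

The lower bound is attained by the uniform gas, where we recover the threshold of Refs.~\cite{Bhat,Arazo}. The upper bound is the value for a cosine band.

To prove the bounds, take $0<k<\pi$; negative $k$ follows from the reflection $x\to-x$, $\kappa\to-\kappa$. With the phase as coordinate,
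\begin{equation}
K[f]=j\int_0^k\Big[\tfrac14|\partial_\theta f|^2-|f|^2\Big]d\theta .
\label{eq:Ktheta}
\end{equation}
On periodic functions, the corresponding operator $\hat K=-\frac14\partial_x\rho\,\partial_x-j^2/\rho$ is invertible, with Green's function $-\cos(k-2|\theta-\theta'|)/(j\sin k)$. Let $h=\partial_k\ln\rho$ at fixed $n$, so that $N[h]=0$. Differentiating Eq.~(\ref{eq:stat}) and using $\hat K1=-j^2/\rho$, we get $\hat K\,[h-1/(m_*v_g)]=v_g\rho$. Hence
\begin{equation}
\int\rho\,\hat K^{-1}\rho\,dx=-\frac{n}{m_*v_g^2}.
\label{eq:res}
\end{equation}
In terms of the probability measure $d\sigma=\rho\,dx/n$, this reads
\begin{equation}
\frac1{m_*v_g}=\iint\frac{\cos(k-2\delta)}{\sin k}\,d\sigma\,d\sigma'=\cot k+\eta ,
\label{eq:mass}
\end{equation}
where $\delta=|\theta-\theta'|\in[0,k]$ and
\begin{equation}
\eta=\frac{2}{\sin k}\iint\sin\delta\,\sin(k-\delta)\,d\sigma\,d\sigma'\ge0 .
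\label{eq:eta}
\end{equation}
This gives the upper bound on $\Gamma$. Expanding the Green's function in Fourier modes instead, with $\hat\sigma_r=\int e^{2\pi ir\theta/k}d\sigma$,
\begin{equation}
\frac1{m_*v_g}=\frac1k\sum_r\frac{|\hat\sigma_r|^2}{1-\pi^2r^2/k^2}\le\frac1k ,
\end{equation}
since no term with $r\ne0$ is positive. This gives the lower bound.

The instability inside the window extends to all bands. If $k$ is not a multiple of $\pi$ and $1/m_*\ne0$, Eq.~(\ref{eq:res}) still holds, and it shows that $K$ is nondegenerate on $N[h]=0$. The elimination of Sec.~\ref{sec:long} then goes through with a stationary value in place of the minimum. For real $h$ with $N[h]=1$, expression (\ref{eq:Q0}) equals $K[h-c/j]+\kappa c$, so that $\Delta(c,0)=\kappa c-m_*(c-v_g)^2/n$. Its zeros are complex, and the state is unstable, whenever
\begin{equation}
-4<\frac{\kappa n}{m_*v_g}<0 .
\label{eq:allbands}
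\end{equation}

We can compare with the ring of Ref.~\cite{Xu}, which has $M=10$ and $\kappa n=0.47$. The states $k=\pi/5$ and $2\pi/5$ are stable, and they remain so at every lattice depth and every $\kappa>0$. The state $k=-\pi/5$, found there to be unstable, lies inside the window. According to Eq.~(\ref{eq:bounds}), the window for this state closes at a value of $\kappa n$ between $2.51$ and $2.91$, whatever the lattice. Beyond that value the state is stable on rings of any length, although its mean field $\kappa j$ is ever more negative. The analogy with attractive contact interactions is thus limited to weak coupling.

\subsection{Lattice rotation}

Rotation enters through $g=g_c+\kappa\Omega R$ and through the quantization of $k+\Omega R$ on the ring. For $g\ge0$ and $|k|\le\pi/2$ the criterion applies directly. At fixed $g$, the unstable values of $\kappa$ are those between the two zeros of Eq.~(\ref{eq:S}). They exist precisely when $\mathcal E_{nk}^2>\mathcal E_{nn}\mathcal E_{kk}$.

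There is also a test that requires no knowledge of the lattice. The profile $\rho$ is that of a linear Bloch wave in the potential $U+g\rho$, with the same $j$ and $k$. Compared with this linear problem, $K$ has the extra term $g\int\rho^2|f|^2dx\ge0$, which by Eq.~(\ref{eq:min}) cannot decrease $S$. Equations~(\ref{eq:window}) and (\ref{eq:bounds}) then show that \emph{a Bloch state with $g\ge0$ and $|k|\le\pi/2$ is stable whenever $\kappa k\ge0$ or $|\kappa|n\ge4\tan|k|$.}

\subsection{Outer half of the zone: deep lattices}

We return to $g=0$ and take $\pi/2<k<\pi$. Now $\lambda_1=\lambda_2<0$, so neither (i) nor (ii) applies. We measure the depth of the lattice by $\eta=1/(m_*v_g)-\cot k$. This number vanishes for a cosine band, which is the limiting shape of the lowest band of a deep lattice \cite{Harrell}. We write $\gamma=\kappa n$.

\medskip
\noindent\textbf{Deep lattices.} \emph{Let $\gamma\cot k\ne0,-4$. There is $\eta_0(k,\gamma)>0$ such that, in every lattice with $\eta<\eta_0$, the Bloch state is unstable if and only if $-4<\gamma\cot k<0$.}
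\medskip

The instability follows from Eqs.~(\ref{eq:mass}) and (\ref{eq:allbands}). It remains to prove stability when $\gamma\cot k\,(4+\gamma\cot k)>0$.

Consider first $q=0$. A complex root of Eq.~(\ref{eq:quad}) has $K[f]+|\omega|^2T[f]=0$. Since $\phi$ is periodic, $\int\omega w\,dx/\rho=jI[f]$, and so $|\omega|^2T[f]\ge j^2|I[f]|^2/\ell$. With $\bar f$ the average of $f$ over $\theta$, this implies
\begin{equation}
\int_0^k\Big[\tfrac14|\partial_\theta f|^2-|f-\bar f|^2\Big]d\theta\le0 .
\end{equation}
For $k<\pi$, Wirtinger's inequality then forces $f$ to be constant, which contradicts $N[f]=0$ and $f\neq0$.

For $q\ne0$, set $\omega=2bv_g\sin(q/2)$. For real $b$,
\begin{equation}
\frac{Q_\omega[f]}{j}=\int_0^k\!\Big[\tfrac14|\partial_\theta f|^2-|f-Z|^2\Big]d\theta+\gamma\!\int\! f^*Z\,d\sigma,
\label{eq:Qb}
\end{equation}
where $Z(\theta)=be^{iq/2}\int_{\theta-k}^{\theta}f\,d\sigma$. This expression is regular on the whole interval $|q|\le\pi$.

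As $\eta\to0$, Eq.~(\ref{eq:eta}) forces $\sigma$ to concentrate at one point of the cell, which we choose as $\theta=0$. Then $Z\to be^{iq/2}f(0)$ in $L^2(0,k)$. The last integral in Eq.~(\ref{eq:Qb}) is $b$ times the double $\sigma$ average of the kernel $h_y(x)$ of Sec.~\ref{sec:suff}. This kernel is continuous, so the integral tends to $b\cos(q/2)|f(0)|^2$. Bounded sets of $H^1(0,k)$ are equicontinuous. Both limits are therefore uniform on such sets, for $|q|\le\pi$ and bounded $b$, and the form (\ref{eq:Qb}) converges in norm.

On the subspace $f(0)=0$, the limiting form has the eigenvalues $(\pi r/2k)^2-1$, with $r\ge1$. Exactly one is negative and none is zero. To eliminate this subspace, set $f(0)=1$. The stationary function is
\begin{multline}
e^{-iq/2}(f-Z)=\big(\cos\tfrac q2-b\big)\frac{\cos(2\theta-k)}{\cos k}\\
+i\sin\tfrac q2\;\frac{\sin(2\theta-k)}{\sin k},
\end{multline}
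and the Schur complement is
\begin{equation}
|\tan k|\big(b-\cos\tfrac q2\big)^2-|\cot k|\sin^2\tfrac q2+\gamma b\cos\tfrac q2 .
\end{equation}
Its minimum, at $b_1=(1+\frac\gamma2\cot k)\cos\frac q2$, is
\begin{equation}
-|\tan k|\Big[\tfrac14\gamma\cot k\,(4+\gamma\cot k)\cos^2\tfrac q2+\cot^2\!k\,\sin^2\tfrac q2\Big].
\end{equation}
This is negative for all $|q|\le\pi$. The complement is positive at $b=\pm b_0$, for some $b_0>|b_1|$ that is independent of $q$.

By uniform convergence, these signs persist for small $\eta$. It follows that at $b=-b_0$ the true form is nondegenerate and has one negative direction. It also follows that its Schur complement has a zero $b_2\in(b_1,b_0)$ with non-negative slope. The null vector $f_2$ at $b_2$ then has $\partial_bQ_\omega[f_2]\ge0$.

We finish with a Krein signature count \cite{Kapitula}. Write $Q_\omega=P_0+pP_1-p^2P_2$, where $p=b+b_0$, the $P_i$ are Hermitian, and $P_2>0$. On pairs of functions $(f,u)$, the form $F=P_0[f]+P_2[u]$ is positive on a subspace of codimension one. Associate the pair $(f,pf)$ to each mode. For two modes $(p,f)$ and $(\tilde p,\tilde f)$, eliminating $P_1$ between their equations gives
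\begin{equation}
(\tilde p^*-p)\big[P_0(f,\tilde f)+p\,\tilde p^*P_2(f,\tilde f)\big]=0 .
\end{equation}
A mode with complex $p$ would thus have $F=0$, and would be $F$-orthogonal to the real mode $f_2$. The latter has $F=-(b_2+b_0)\,\partial_bQ_\omega[f_2]\le0$. The two modes would span a plane on which $F\le0$, which is impossible. This proves the statement.

For $k=\pm4\pi/5$ and $\gamma=0.47$, the state with positive current is inside this window and the state with negative current is outside. This is the behavior seen numerically in Ref.~\cite{Xu}, although we do not claim that the lattice used there has $\eta<\eta_0$.

\subsection{Outer half of the zone: shallow lattices}

Finally, we show that the range $|k|\le\pi/2$ in Eq.~(\ref{eq:window}) cannot be enlarged for general lattices.

\medskip
\noindent\textbf{Shallow lattices.} \emph{Let $g=0$, $\pi/2<k<\pi$, $\gamma>0$, and $U=U_0\sin^2\pi x$. For all sufficiently small $U_0\ne0$ the Bloch state is unstable, although its sound velocities are real.}
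\medskip

The sound velocities are real because $v_g,m_*>0$ for small $U_0$. To find the instability, use $\sigma$ as coordinate, with $D=-i\partial_\sigma$, $W=w/n$, $a=d\theta/d\sigma$, and now $p=\omega/v_g$. For real $p$,
\begin{equation}
\frac{Q_\omega}{j}=\int_0^1\!\Big[\frac{|D^2W|^2}{4a}-a|(D-p)W|^2+\gamma p\,W^*DW\Big]d\sigma .
\end{equation}
First-order perturbation theory in Eq.~(\ref{eq:stat}) gives $a=k[1+2\beta\cos2\pi\sigma+O(\beta^2)]$, with $\beta=-U_0/[2(\pi^2-k^2)]$.

At $\beta=0$ the form is diagonal on the waves $e^{i\xi\sigma}$, with $\xi\in q+2\pi\mathbb Z$. Its entries are
\begin{equation}
d(\xi,p)=\frac{\xi^4}{4k}-k(\xi-p)^2+\gamma p\,\xi ,
\end{equation}
and they vanish at
\begin{equation}
p_\pm(\xi)=\alpha\xi\pm|\xi|\sqrt{\alpha^2-1+\xi^2/4k^2},
\end{equation}
where $\alpha=1+\gamma/2k>1$. The function $\varphi(t)=p_+(-t)=-p_-(t)$ is negative for $0<t<2k$, and positive and increasing for $t>2k$. Hence $\varphi(q)+\varphi(2\pi-q)$ changes sign between $q=0$ and $q=2\pi-2k<\pi$. At a zero $q$ in this interval, and with $q'=q-2\pi$, two modes are resonant:
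\begin{equation}
p_-(q)=p_+(q')\equiv p_0,\qquad 0<p_0<q<|q'| .
\label{eq:order}
\end{equation}
No other root equals $p_0$. The remaining $p_-$ are negative, and the remaining $p_+$ exceed $p_0$.

To first order in $\beta$, the diagonal entries are unchanged and the two modes are coupled by $-\beta V$, with
\begin{equation}
V=\frac{q^2q'^2}{4k}+k(q-p_0)(q'-p_0).
\end{equation}
This element does not vanish. If it did, multiplying the relations $k^2(\xi-p_0)^2=\xi^4/4+k\gamma p_0\xi$ for $\xi=q$ and $\xi=q'$ would give $k\gamma p_0=-(q^3+q'^3)/4$. Substituting back would give $|q-p_0|/|q'-p_0|=|q'|/q$. By Eq.~(\ref{eq:order}), the left side is smaller than one and the right side is larger.

Set $p=p_0+\beta\zeta$ and eliminate the nonresonant modes. The resulting $2\times2$ determinant, divided by $\beta^2$, is
\begin{equation}
\partial_pd(q,p_0)\,\partial_pd(q',p_0)\,\zeta^2-V^2+O(\beta).
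\end{equation}
The two derivatives have opposite signs, since $p_0$ is the lower root of one concave parabola and the upper root of the other. The zeros in $\zeta$ are therefore simple and imaginary at $\beta=0$, and they remain complex for small $\beta$. This proves the statement.

\section{Conclusions}

We have obtained an exact condition, $S\ge0$, for the linear stability of the Bloch states of a chiral condensate. It holds for every periodic potential and every coupling in the inner half of the Brillouin zone, provided that the effective contact interaction is not attractive, and more generally whenever $\lambda_1\ge0$. In a lattice at rest it reduces the Bogoliubov problem to two numbers of the linear band, and it predicts that the states with adverse current become stable again at $|\kappa|n=4m_*|v_g|$. In the outer half of the zone, the same window governs deep lattices, while shallow lattices have additional resonant instabilities.

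The recovery of stability occurs at a coupling that depends little on the lattice when $k$ is small, which should make it a convenient signature of current-density interactions. Our results concern the linear spectrum only. Nonlinear stability, the outer half of the zone at intermediate depths, and the stability of the gap solitons and non-regular Bloch states of Ref.~\cite{Xu} are not settled here.

\begin{thebibliography}{99}
\bibitem{Clark} L. W. Clark \emph{et al.}, Phys. Rev. Lett. \textbf{121}, 030402 (2018).
\bibitem{Frolian} A. Fr\"olian \emph{et al.}, Nature \textbf{608}, 293 (2022).
\bibitem{Aglietti} U. Aglietti, L. Griguolo, R. Jackiw, S.-Y. Pi, and D. Seminara, Phys. Rev. Lett. \textbf{77}, 4406 (1996).
\bibitem{Edmonds13} M. J. Edmonds, M. Valiente, G. Juzeli\=unas, L. Santos, and P. \"Ohberg, Phys. Rev. Lett. \textbf{110}, 085301 (2013).
\bibitem{Edmonds15} M. J. Edmonds, M. Valiente, and P. \"Ohberg, EPL \textbf{110}, 36004 (2015).
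\bibitem{Bhat} I. A. Bhat, S. Sivaprakasam, and B. A. Malomed, arXiv:2102.09408.
\bibitem{Arazo} M. Arazo, M. Guilleumas, R. Mayol, V. Delgado, and A. Mu\~noz Mateo, arXiv:2307.10977.
\bibitem{Xu} J. Xu, Q. Jia, H. Qiu, and A. Mu\~noz Mateo, arXiv:2306.10636.
\bibitem{Meena} P. K. Meena and K. Suthar, arXiv:2607.29309.
\bibitem{Wu} B. Wu and Q. Niu, Phys. Rev. A \textbf{64}, 061603(R) (2001).
\bibitem{Machholm} M. Machholm, C. J. Pethick, and H. Smith, Phys. Rev. A \textbf{67}, 053613 (2003).
\bibitem{Smerzi} A. Smerzi, A. Trombettoni, P. G. Kevrekidis, and A. R. Bishop, Phys. Rev. Lett. \textbf{89}, 170402 (2002).
\bibitem{Bengel} L. Bengel and B. de Rijk, arXiv:2502.02467.
\bibitem{Benzoni} S. Benzoni-Gavage, P. Noble, and L. M. Rodrigues, arXiv:1303.6467.
\bibitem{Aczel} J. Acz\'el, Uspekhi Mat. Nauk \textbf{11}, No.~3, 3 (1956).
\bibitem{Duffin} R. J. Duffin, J. Rational Mech. Anal. \textbf{4}, 221 (1955).
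\bibitem{Thomson} W. Thomson and P. G. Tait, \emph{Treatise on Natural Philosophy} (Cambridge University Press, 1879).
\bibitem{Deimling} K. Deimling, \emph{Nonlinear Functional Analysis} (Springer, 1985).
\bibitem{Eastham} M. S. P. Eastham, \emph{The Spectral Theory of Periodic Differential Equations} (Scottish Academic Press, 1973).
\bibitem{Harrell} E. M. Harrell, Ann. Phys. (N.Y.) \textbf{119}, 351 (1979).
\bibitem{Kapitula} T. Kapitula and K. Promislow, \emph{Spectral and Dynamical Stability of Nonlinear Waves} (Springer, 2013).
\end{thebibliography}

\end{document}
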